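\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\temp}{\Omega^+_{\mathrm{temp}}}

\title{A short proof of quantum ergodicity on the Bruhat-Tits building for $\PGL(3,F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
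Peterson proved that eigenfunctions of the spherical Hecke algebra on large quotients of the
Bruhat-Tits building of $\PGL(3,F)$ equidistribute on average, for $F$ a non-archimedean local
field of any characteristic. We give a short proof, which also removes his assumption that the
spectral window avoid an exceptional locus.

We bound the quantum variance of a test function by the correlation between its values at the two
ends of a quantum walk. On the building the walk escapes to infinity, and correlations at large
distance are small. No polytopes, intersection volumes or ergodic theorems are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From large eigenvalues to the Benjamini-Schramm limit}
The quantum ergodicity theorem \cite{Sni,Zel,CdV} says that if the geodesic flow of a closed
manifold is ergodic, then most Laplace eigenfunctions of large eigenvalue equidistribute.
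Anantharaman-Le Masson \cite{ALM} found a counterpart in which the spectral window stays fixed and
the space grows. Their spaces are regular expander graphs which \emph{Benjamini-Schramm converge}
to a tree, meaning that most vertices have large injectivity radius. Brooks-Le
Masson-Lindenstrauss \cite{BLML} gave another proof, which Le Masson-Sahlsten \cite{LMS} carried
over to hyperbolic surfaces.

\subsection{Earlier work in higher rank}
The method of \cite{BLML,LMS} was taken to higher rank by Brumley-Matz \cite{BM}, whose work has
been corrected and extended by Brumley-Marshall-Matz-Peterson \cite{BMMP}. Peterson \cite{Pet}
treated the building of $\PGL(3,F)$. In these papers the test function is placed between two
operators which average over large sets. One must then bound the eigenvalues of these operators
from below, and this is where an exceptional locus $\Xi$ of spectral parameters is lost. One must
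also bound, almost sharply, the volume of the intersection of two translates of the sets. In
\cite{Pet} the argument uses Brion's formula and a degenerate form of it, a Nevo-type ergodic
theorem, a classification of triples of vertices, and computer calculations with polyhedra.

\subsection{Main result: quantum ergodicity without an exceptional locus}
Let $F$ be a non-archimedean local field with ring of integers $\OO$ and residue field of order
$q$. Put $G=\PGL(3,F)$ and $K=\PGL(3,\OO)$. We write $H(G,K)$ for the spherical Hecke algebra,
$\temp$ for its tempered spectrum, and $\mu$ for the Plancherel measure. These objects and the
coloring eigenfunctions are recalled in Section \ref{sec_prelim}.

\begin{theorem}\label{main}
Let $F$ have any characteristic. Let $(\Gamma_n)$ be torsion-free lattices in $G$ whose quotients
$Y_n=\Gamma_n\backslash G/K$ satisfy $\card(Y_n)\to\infty$. For each $n$ choose an orthonormal
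basis $\{\psi_j^{(n)}\}$ of $L^2(Y_n)$ consisting of eigenfunctions of $H(G,K)$, with spectral
parameters $\nu_j^{(n)}$. Choose also a function $a_n$ on $Y_n$ with $\|a_n\|_\infty\le1$ which is
orthogonal to the non-trivial coloring eigenfunctions. If $\Theta\subset\temp$ satisfies
$\mu(\Theta)>0$ and $\mu(\partial\Theta)=0$, then
\[
\lim_{n\to\infty}\frac{1}{N(\Theta,Y_n)}\sum_{j:\,\nu_j^{(n)}\in\Theta}
\Big|\langle\psi_j^{(n)},a_n\psi_j^{(n)}\rangle-\frac1{\card(Y_n)}\sum_{x\in Y_n}a_n(x)\Big|^2=0,
\]
where $N(\Theta,Y_n)=\#\{j:\nu_j^{(n)}\in\Theta\}$.
\end{theorem}

This is the main theorem of \cite{Pet} (Theorem 1.7 there) without the hypothesis
$\overline\Theta\cap\Xi=\emptyset$, which Peterson expected to be unnecessary. One further
paragraph of proof gives a rate. Let $b_Y(R)$ be the number of vertices of $Y$ around which the
ball of radius $R$ in the building fails to inject into $Y$.

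\begin{theorem}\label{rate}
Let $\Gamma<G$ be a torsion-free lattice, let $Y=\Gamma\backslash G/K$, and let $\{\psi_j\}$ be an
orthonormal basis of $L^2(Y)$ consisting of eigenfunctions of $H(G,K)$. If $a\in L^2(Y)$ is
orthogonal to every coloring eigenfunction, including the constant one, then for all integers
$R\ge1$,
\[
\sum_j|\langle\psi_j,a\psi_j\rangle|^2\le\frac{C}{R}\|a\|_2^2+2\,b_Y(R)\|a\|_\infty^2,
\]
where $C$ depends only on $q$.
\end{theorem}

The main term is that of \cite[Theorem 1.8]{Pet}. Here the sum runs over the whole spectrum, and
the error term has no factor exponential in $R$.

\begin{remark}
The work closest in method to ours is that of Bordenave-Letrouit-Sabri \cite{BLS}. Using trace
identities and resolvent approximations, they show that suitably absolutely continuous spectrum in
the limit gives quantum ergodicity for test functions whose correlations decay
\cite[Theorem 1.3]{BLS}. We use the same principle. Their theorem concerns Schreier graphs of one
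finitely generated group, so it does not cover arbitrary sequences $(Y_n)$, and we do not invoke
it. We work with the unitary group $e^{itA}$ of the adjacency operator. Its eigenvalues have
modulus one, so there is no spectral lower bound to prove. The squared modulus of its kernel is a
probability distribution, so there is no volume to estimate.
\end{remark}

\begin{remark}
Besides the spectral theorem and the basic structure of $G$ and $H(G,K)$, the proof of Theorem
\ref{main} quotes three results: Macdonald's formula for $\mu$, the Mautner phenomenon, and the
theorem of Gelander-Levit which turns $\card(Y_n)\to\infty$ into Benjamini-Schramm convergence.
The first and third are also inputs of \cite{Pet}. No result of \cite{Pet} is used.
\end{remark}

\section{Preliminaries}\label{sec_prelim}

Inner products are linear in the second variable. Constants implied by $\lesssim$ depend only on
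$q$.

\subsection{The building and its quotients}\label{sec_building}
Let $X=G/K$ be the vertex set of the building and $o=1K$. The $1$-skeleton is a connected graph,
regular of degree $D=2(q^2+q+1)$. Let $d$ be the graph distance and put $|x|=d(o,x)$. Fix a
uniformizer $\varpi$, with $|\varpi|=q^{-1}$. By the Cartan decomposition, each $x\in X$ lies in
the $K$-orbit of $\diag(\varpi^{\lambda_1},\varpi^{\lambda_2},1)\,o$ for unique integers
$\lambda_1\ge\lambda_2\ge0$. We call $(\lambda_1,\lambda_2)$ the \emph{shape} of $x$. One has
$|x|=\lambda_1$.

Let $\Gamma<G$ be a torsion-free lattice and normalize $\vol(K)=1$. Vertex stabilizers in $\Gamma$
are finite, hence trivial. So $Y=\Gamma\backslash X$ is a finite set of cardinality
$\vol(\Gamma\backslash G)$. With counting measure, $L^2(Y)$ is isometrically the space of
$K$-fixed vectors for the right regular representation $\rho$ on $L^2(\Gamma\backslash G)$.

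A $G$-invariant kernel $k$ on $X\times X$ with $\sum_x|k(o,x)|<\infty$ acts on bounded functions on
$X$. Its restriction $k^Y$ to the $\Gamma$-invariant functions has matrix
\begin{equation}\label{descent}
k^Y(x,y)=\sum_{\gamma\in\Gamma}k(\tilde x,\gamma\tilde y)\qquad(x,y\in Y),
\end{equation}
where $\tilde x,\tilde y\in X$ are any lifts. The map $k\mapsto k^Y$ respects products, transposes
and adjoints. The kernels for which $k(o,\cdot)$ has finite support form $H(G,K)$.

\subsection{The tempered spectrum as a subset of $\CC$}\label{sec_temp}
The facts preceding Lemma \ref{density} are in \cite[Chapter V]{Mac95} and
\cite[Theorem 5.1.2]{Mac71}; see also \cite{CM}. We have $H(G,K)=\CC[A_1,A_2]$, where $A_1$ and
$A_2=A_1^*$ sum over the neighbors of shape $(1,0)$ and $(1,1)$ respectively. A character of
$H(G,K)$ which is tempered, or which occurs in $L^2(Y)$, sends $(A_1,A_2)$ to $(\nu,\bar\nu)$ for
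some $\nu\in\CC$. We use this number as the spectral parameter. Then $\temp$ is the image of the
torus $\{z\in\CC^3:|z_i|=1,\ z_1z_2z_3=1\}$ under the map
\[
\nu(z)=q(z_1+z_2+z_3),
\]
whose fibers are the $\mathfrak S_3$-orbits. The Plancherel measure $\mu$ is the spectral measure
of the normal operator $A_1$ on $L^2(X)$ at the vector $\delta_o$. By Macdonald's theorem it is the
pushforward under $\nu$ of a constant multiple of
\begin{equation}\label{plancherel}
\frac{\Delta(z)^2}{\prod_{i<j}|z_i-q^{-1}z_j|^2}\,dz,\qquad\Delta(z):=\prod_{i<j}|z_i-z_j|,
\end{equation}
where $dz$ is Haar measure on the torus.

\begin{lemma}\label{density}
The measure $\mu$ has a density with respect to area on $\CC$, whose value at $\nu(z)$ is
$\lesssim\Delta(z)\le8$. The boundary of $\temp$ in $\CC$ is $\mu$-null.
\end{lemma}

\begin{proof}
In the coordinates $z_1=e^{i\theta_1}$, $z_2=e^{i\theta_2}$ we have
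$\partial\nu/\partial\theta_k=iq(z_k-z_3)$. The absolute Jacobian of $\nu$ is therefore $2q^2$
times the area of the triangle $z_1z_2z_3$. This triangle is inscribed in the unit circle, so its
area is $\Delta(z)/4$. Dividing \eqref{plancherel} by the Jacobian gives the first claim. By the
inverse function theorem, the boundary of $\temp$ lies in the curve $\nu(\{\Delta=0\})$.
\end{proof}

\subsection{Coloring eigenfunctions}\label{sec_color}
Let $G^+$ be the image of $\SL(3,F)$ in $G$. It is the kernel of
$\det:G\to F^\times/(F^\times)^3$, so it is closed and normal. The valuation of the determinant
identifies $G/G^+K$ with $\ZZ/3\ZZ$. The \emph{coloring eigenfunctions} on $Y$ are the characters
of this quotient which are trivial on $\Gamma$, and the constant one is called \emph{trivial}. They
form an orthogonal basis of the $G^+K$-fixed vectors in $L^2(\Gamma\backslash G)$.

\subsection{Benjamini-Schramm convergence}
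For an integer $R\ge0$, call $x\in Y$ \emph{$R$-thin} if the ball
$\{v\in X:d(\tilde x,v)\le R\}$ does not inject into $Y$. Equivalently,
$d(\tilde x,\gamma\tilde x)\le2R$ for some $\gamma\in\Gamma\setminus\{1\}$. Thus $b_Y(R)$ counts
the $R$-thin vertices. The sequence $(Y_n)$ \emph{Benjamini-Schramm converges} to $X$ if
$b_{Y_n}(R)/\card(Y_n)\to0$ for every $R$.

\section{The steps in the proof of Theorem \ref{main}}\label{sec_steps}

\subsection{Notation}
Let $A=A_1+A_2$ be the adjacency operator of $X$. For $t\in\RR$ and $T>0$ put
\[
u_t=e^{itA}=\sum_{m\ge0}\frac{(itA)^m}{m!},\qquad p_t(x,y)=|u_t(x,y)|^2,\qquad
w_T(t)=\frac1T\max\Big(1-\frac{|t|}T,\,0\Big).
\]
The kernels $u_t$ and $p_t$ are $G$-invariant and symmetric. Since $u_t$ is unitary on $L^2(X)$,
each row of $p_t$ sums to $1$. The numbers $p_t(x,y)$ are the transition probabilities of the
continuous-time quantum walk on $X$.

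The kernel $A^m$ is non-negative, has row sums $D^m$, and vanishes at distances greater than $m$.
Hence
\begin{equation}\label{tail}
\sum_{y}|u_t(x,y)|\le e^{D|t|},\qquad
\sum_{y:\,d(x,y)>R}|u_t(x,y)|\le\sum_{m>R}\frac{(D|t|)^m}{m!}\le2^{-R-1}e^{2D|t|}.
\end{equation}

The weight $w_T$ is a probability density bounded by $1/T$. Its Fourier transform
$\int w_T(t)e^{its}\,dt=\big(\frac{\sin(Ts/2)}{Ts/2}\big)^2$ is non-negative.

Fix a quotient $Y$, an orthonormal eigenbasis $\{\psi_j\}$ with parameters $\nu_j$, and a function
$a$ on $Y$, which we also regard as a multiplication operator. The operator $u_t^Y=e^{itA^Y}$ is
unitary, and $u_t^Y\psi_j=e^{its_j}\psi_j$ with $s_j=2\operatorname{Re}\nu_j$.

\subsection{Ancillary results}

\subsubsection{Reduction to a correlation}

\begin{proposition}[Variance Bounded by a Correlation]\label{variance}
For every $T>0$,
\[
\sum_j|\langle\psi_j,a\psi_j\rangle|^2\le
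\int_\RR w_T(t)\sum_{x,y\in Y}\overline{a(x)}\,a(y)\,|u_t^Y(x,y)|^2\,dt.
\]
\end{proposition}

\begin{proof}
Compute the trace of $\bar a\,u_t^Y\,a\,(u_t^Y)^*$ in the basis of vertices and in the basis
$\{\psi_j\}$. This gives
\[
\sum_{x,y\in Y}\overline{a(x)}\,a(y)\,|u_t^Y(x,y)|^2
=\sum_{j,k}e^{it(s_j-s_k)}|\langle\psi_j,a\psi_k\rangle|^2.
\]
After integration against $w_T$, every term on the right is non-negative, and the terms with $j=k$
are unchanged.
\end{proof}

\subsubsection{Passing to the walk on the building}

\begin{lemma}[Lifting the Walk]\label{lift}
For every $t\in\RR$ and every integer $R\ge0$,
\[
\Big|\sum_{x,y\in Y}\overline{a(x)}\,a(y)\,|u_t^Y(x,y)|^2-\langle a,p_t^Ya\rangle\Big|
\le2^{-R}e^{3D|t|}\|a\|_2^2+2\,b_Y(R)\|a\|_\infty^2.
\]
\end{lemma}

\begin{proof}
Put $\mathcal E(x,y)=|u_t^Y(x,y)|^2-p_t^Y(x,y)$ and $r(x)=\sum_{y\in Y}|\mathcal E(x,y)|$. Since
$\mathcal E$ is symmetric and $2|a(x)a(y)|\le|a(x)|^2+|a(y)|^2$, the left side is at most
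$\sum_x r(x)|a(x)|^2$. As $\mathcal E$ is a difference of two stochastic matrices, $r(x)\le2$ for
all $x$. We use this bound at the $R$-thin vertices.

Now suppose $x$ is not $R$-thin. Expanding the square by means of \eqref{descent} gives
\[
r(x)\le\sum_{\substack{v\ne v'\in X\\ \Gamma v=\Gamma v'}}|u_t(\tilde x,v)|\,|u_t(\tilde x,v')|.
\]
In each term, at least one of $v,v'$ is at distance greater than $R$ from $\tilde x$. By
\eqref{tail}, $r(x)\le2\cdot e^{D|t|}\cdot2^{-R-1}e^{2D|t|}=2^{-R}e^{3D|t|}$.
\end{proof}

\subsubsection{Correlations at large distance}

\begin{proposition}[Decay of Correlations; proof in Section \ref{sec_decay}]\label{decay}
If $a$ is orthogonal to all coloring eigenfunctions, then
$|\langle a,\rho(g)a\rangle|\le2q^{-|go|/4}\|a\|_2^2$ for all $g\in G$.
\end{proposition}

We average this decay rate over the position of the walk, and define
\[
\eta(T):=\int_\RR w_T(t)\sum_{x\in X}p_t(o,x)\,q^{-|x|/4}\,dt.
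\]
This quantity does not depend on $\Gamma$.

\begin{corollary}[Main Inequality]\label{key}
If $a$ is orthogonal to all coloring eigenfunctions, then for all $T>0$ and all integers $R\ge0$,
\[
\sum_j|\langle\psi_j,a\psi_j\rangle|^2\le
\big(2\eta(T)+2^{-R}e^{3DT}\big)\|a\|_2^2+2\,b_Y(R)\|a\|_\infty^2.
\]
\end{corollary}

\begin{proof}
For $x\in X$ choose $g_x\in G$ with $g_xo=x$. By $G$-invariance,
$(p_t^Ya)(go)=\sum_xp_t(o,x)\,a(gg_xo)$ for all $g\in G$. In other words,
$p_t^Ya=\sum_xp_t(o,x)\rho(g_x)a$. Proposition \ref{decay} now gives
\[
|\langle a,p_t^Ya\rangle|\le2\|a\|_2^2\sum_{x\in X}p_t(o,x)\,q^{-|x|/4}.
\]
Combine this with Proposition \ref{variance} and Lemma \ref{lift}, noting that $w_T$ is supported
in $[-T,T]$.
\end{proof}

\subsubsection{The walk escapes to infinity}
The next lemma is an instance of a fact familiar from scattering theory: states with absolutely
continuous spectral measure leave every bounded set.

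\begin{lemma}[Escape]\label{escape}
We have $\eta(T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For $x\in X$ define a complex measure on $\CC$ by
$\mu_x(B)=\langle\delta_o,\mathbf 1_B(A_1)\delta_x\rangle$. The projection $\mathbf 1_B(A_1)$
commutes with $G$, so
\[
|\mu_x(B)|\le\|\mathbf 1_B(A_1)\delta_o\|\,\|\mathbf 1_B(A_1)\delta_x\|=\mu(B).
\]
By Lemma \ref{density}, $\mu_x$ has a density of modulus $\lesssim1$, supported in the disc
$|\nu|\le3q$. Its pushforward under $\nu\mapsto2\operatorname{Re}\nu$ thus has a density $h_x$
supported in $[-6q,6q]$, with $|h_x|\lesssim1$. Since $u_t(o,x)=\int e^{its}h_x(s)\,ds$,
Parseval's identity gives
\begin{equation}\label{parseval}
\int_\RR w_T(t)\,p_t(o,x)\,dt\le\frac{2\pi}T\int_\RR|h_x(s)|^2\,ds\lesssim\frac1T.
\end{equation}
So for fixed $\ell$, the contribution to $\eta(T)$ of the finitely many $x$ with $|x|\le\ell$ tends
to zero. The other vertices contribute at most $q^{-\ell/4}$, because $w_T$ and $p_t(o,\cdot)$ have
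total mass one. Let $\ell\to\infty$.
\end{proof}

\subsubsection{The thin part and the number of parameters in $\Theta$}

\begin{proposition}[Convergence of the Quotients; proof in Section \ref{sec_bs}]\label{bs}
Suppose $\card(Y_n)\to\infty$. Then
\begin{enumerate}
\item $(Y_n)$ Benjamini-Schramm converges to $X$;
\item $N(\Theta,Y_n)/\card(Y_n)\to\mu(\Theta)$ for every $\Theta\subset\temp$ whose boundary in
$\temp$ is $\mu$-null.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $a_n^0$ be $a_n$ minus its mean. Then $a_n^0$ is orthogonal to all coloring eigenfunctions,
$\|a_n^0\|_\infty\le2$, and $\|a_n^0\|_2^2\le4\card(Y_n)$. The summands in the theorem are
$|\langle\psi_j^{(n)},a_n^0\psi_j^{(n)}\rangle|^2$. By Corollary \ref{key} and Proposition
\ref{bs}(1),
\[
\limsup_{n\to\infty}\frac1{\card(Y_n)}\sum_j|\langle\psi_j^{(n)},a_n^0\psi_j^{(n)}\rangle|^2
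\le4\big(2\eta(T)+2^{-R}e^{3DT}\big)
\]
for all $R$ and $T$. Let $R\to\infty$ and then $T\to\infty$. By Lemma \ref{escape}, the left side
is zero. Finally, discard the terms with $\nu_j^{(n)}\notin\Theta$, and use that
$N(\Theta,Y_n)/\card(Y_n)\to\mu(\Theta)>0$ by Proposition \ref{bs}(2).
\end{proof}

\section{Decay of correlations}\label{sec_decay}

The argument is the classical one behind Kazhdan's property (T), which restricts a representation
to $\GL(2,F)\ltimes F^2$. Its quantitative use goes back to Howe; see \cite[Chapter V]{HT}, and
\cite{Oh} for sharper bounds. We need the Mautner phenomenon in the following form
\cite[Section 1.4]{BHV}: in a unitary representation of $\SL(3,F)$, a vector fixed by a root
subgroup is fixed by all of $\SL(3,F)$.

\begin{proof}[Proof of Proposition \ref{decay} (Decay of Correlations)]
Assume $\|a\|_2=1$. Embed $\GL(2,F)$ in $G$ by $h\mapsto\diag(h,1)$. For a column vector $v\in F^2$
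put $n(v)=\big(\begin{smallmatrix}I&v\\0&1\end{smallmatrix}\big)$, so that $hn(v)h^{-1}=n(hv)$.
Fix a non-trivial additive character $\chi$ of $F$. By the spectral theorem there is a unique
projection-valued measure $E$ on the row vectors $\xi\in F^2$ with
$\rho(n(v))=\int\chi(\xi v)\,dE(\xi)$. By uniqueness,
\begin{equation}\label{covariance}
E(B)\rho(h)=\rho(h)E(Bh)\qquad(h\in\GL(2,F)).
\end{equation}
As $a$ is $K$-fixed, the probability measure $m(B)=\|E(B)a\|^2$ is $\GL(2,\OO)$-invariant.

We first check that $m(\{0\})=0$. The operator $E(\{0\})$ projects onto the vectors fixed by all
$n(v)$. By the Mautner phenomenon these are the $G^+$-fixed vectors. Since $G^+$ is normal,
$E(\{0\})$ commutes with $\rho(K)$. So $E(\{0\})a$ is $G^+K$-fixed, and hence is a combination of
coloring eigenfunctions. Therefore $m(\{0\})=\langle a,E(\{0\})a\rangle=0$.

Put $\ell=|go|$ and $k=\lceil\ell/2\rceil$, and consider the cones
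\[
B_1=\{\xi:|\xi_1|\le q^{-\ell/2}|\xi_2|\},\qquad B_2=\{\xi:|\xi_2|\le q^{-\ell/2}|\xi_1|\}.
\]
The set $B_1\setminus\{0\}$ is given by $\xi_1/\xi_2\in\varpi^k\OO$. As $c$ runs over
representatives of $\OO/\varpi^k\OO$, the shears $\xi\mapsto(\xi_1+c\xi_2,\xi_2)$ carry it to $q^k$
disjoint sets of equal measure. Hence $m(B_1)\le q^{-\ell/2}$. Exchanging the coordinates gives
$m(B_2)\le q^{-\ell/2}$.

The number $\langle a,\rho(g)a\rangle$ depends only on $KgK$. After permuting and rescaling the
diagonal entries in the Cartan decomposition, we may assume that
$g=\diag(\varpi^s,\varpi^{s+\ell},1)$ for some $s\in\ZZ$. Right multiplication by $g$ multiplies
$|\xi_2|/|\xi_1|$ by $q^{-\ell}$, so $(B_1^c)g\subset B_2$. By \eqref{covariance},
\[
\langle a,\rho(g)a\rangle=\langle E(B_1)a,\rho(g)a\rangle+\langle a,\rho(g)E((B_1^c)g)a\rangle.
\]
The modulus of the right side is at most $m(B_1)^{1/2}+m(B_2)^{1/2}\le2q^{-\ell/4}$.
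\end{proof}

\section{Benjamini-Schramm convergence and counting spectral parameters}\label{sec_bs}

\subsection{The theorem of Gelander-Levit}
We use the following special case.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{gl}
Let $L=\PGL(3,F)$ if $\chr F\ne3$, and $L=\SL(3,F)$ if $\chr F=3$. Let $\Lambda_n<L$ be lattices
whose covolumes tend to infinity. For every compact set $Q\subset L\setminus\{1\}$, the normalized
Haar measure of $\{\Lambda_nh\in\Lambda_n\backslash L:h^{-1}\Lambda_nh\cap Q\ne\emptyset\}$ tends
to zero.
\end{theorem}

In the language of \cite{GL}, the group $L$ is happy, has property (T), rank two and trivial
center, so the invariant random subgroups attached to $\Lambda_n$ converge to $\delta_{\{1\}}$. The
group $\PGL(3,F)$ is not happy in characteristic $3$, and so that case needs an extra step.

\subsection{Proof of Proposition \ref{bs}}

\begin{proof}[Proof of \textup{(1)}]
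If $\chr F\ne3$, apply Theorem \ref{gl} with $Q=\{h:0<d(o,ho)\le2R\}$.

Suppose $\chr F=3$, so that $G^+\cong\SL(3,F)$. Put $\Gamma_n'=\Gamma_n\cap G^+$ and
$Y_n'=\Gamma_n'\backslash X$. The group $\Gamma_n$ is finitely generated, because it acts freely on
a connected locally finite graph with finitely many orbits. Since $G/G^+$ is abelian of exponent
$3$, the index $[\Gamma_n:\Gamma_n']$ is finite. The group $G^+$ has three orbits on $X$, with
compact open stabilizers. So $\Gamma_n'$ is a lattice in $G^+$, and its covolume is a fixed
multiple of $\card(Y_n')\ge\card(Y_n)$. Apply Theorem \ref{gl} as before, with $o$ replaced in turn
by a vertex of each orbit. This shows that $(Y_n')$ Benjamini-Schramm converges to $X$.

If $\gamma\in\Gamma_n\setminus\{1\}$ moves a vertex by at most $2R$, then $\gamma^3$ moves it by at
most $6R$. Moreover $\gamma^3\in\Gamma_n'$, and $\gamma^3\ne1$ because $\Gamma_n$ is torsion-free.
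Thus every vertex of $Y_n'$ lying over an $R$-thin vertex of $Y_n$ is $3R$-thin. The fibers of
$Y_n'\to Y_n$ all have the same size, so
$b_{Y_n}(R)/\card(Y_n)\le b_{Y_n'}(3R)/\card(Y_n')\to0$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We use the method of moments, as McKay \cite{McK} did for graphs. The probability measures
$\sigma_n=\card(Y_n)^{-1}\sum_j\delta_{\nu_j^{(n)}}$ and $\mu$ are supported in the disc
$|\nu|\le D$. For $k=A_1^rA_2^s$ we have
\[
\int\nu^r\bar\nu^s\,d\sigma_n=\frac1{\card(Y_n)}\sum_{x\in Y_n}k^{Y_n}(x,x),\qquad
\int\nu^r\bar\nu^s\,d\mu=k(o,o).
\]
By \eqref{descent}, $k^{Y_n}(x,x)$ lies in $[0,D^{r+s}]$, and equals $k(o,o)$ unless $x$ is
$(r+s)$-thin. So the moments converge by (1), and $\sigma_n\to\mu$ weakly by the Stone-Weierstrass
theorem. The boundary of $\Theta$ in $\CC$ is contained in the union of its boundary in $\temp$ and
the boundary of $\temp$ in $\CC$. It is therefore $\mu$-null by Lemma \ref{density}, and
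$\sigma_n(\Theta)\to\mu(\Theta)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The rate of escape}

\begin{proof}[Proof of Theorem \ref{rate}]
We sharpen Lemma \ref{escape} to $\eta(T)\lesssim1/T$. Let $x$ have shape $(\lambda_1,\lambda_2)$.
By the spherical Plancherel formula, $|d\mu_x/d\mu|$ at $\nu(z)$ equals $|\omega_z(x)|$, where
$\omega_z$ is the spherical function. Macdonald's formula \cite[Chapter V, \S3]{Mac95} reads
\[
|\omega_z(x)|=\frac{q^{-|x|}}{(1+q^{-1})(1+q^{-1}+q^{-2})}
\bigg|\sum_{\tau\in\mathfrak S_3}\tau\Big(z_1^{\lambda_1}z_2^{\lambda_2}
\prod_{i<j}\frac{z_i-q^{-1}z_j}{z_i-z_j}\Big)\bigg|\lesssim\frac{q^{-|x|}}{\Delta(z)},
\]
where $\tau$ permutes the $z_i$. By Lemma \ref{density}, the density of $\mu_x$ with respect to
area has modulus $\lesssim q^{-|x|}$. Hence $|h_x|\lesssim q^{-|x|}$, and the left side of
\eqref{parseval} is $\lesssim q^{-2|x|}/T$. There are $\ell+1$ shapes with $\lambda_1=\ell$, and
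$\lesssim q^{2\ell}$ vertices of each \cite[Chapter V, \S2]{Mac95}. Therefore
\[
\eta(T)\lesssim\frac1T\sum_{\ell\ge0}(\ell+1)\,q^{-\ell/4}\lesssim\frac1T.
\]
Now apply Corollary \ref{key} with $T=R\log(2)/(6D)$, for which
$2^{-R}e^{3DT}=2^{-R/2}\le2/R$.
\end{proof}

\end{document}
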